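\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\minwalks}{\operatorname{minwalks}}
\newcommand{\walks}{\operatorname{walks}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vm}{V_{\operatorname{Max}}}
\newcommand{\vn}{V_{\operatorname{Min}}}
\newcommand{\emx}{E_{\operatorname{Max}}}
\newcommand{\emn}{E_{\operatorname{Min}}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{A Short Proof that Strategy Improvement is a Simplex Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maat showed that strategy improvement in a nondegenerate longest shortest path problem is the simplex algorithm on an explicit linear program. The coefficients of this program are infinite series that count walks, evaluated at a sufficiently large number $t$. We give a short proof of this theorem. Recording a walk by the edges at which it leaves a shortest path tree bounds all the series by one geometric series, which settles both their convergence and the signs of the reduced costs. A single identity then gives the basis inverse and the tableau. The proof also shows how large $t$ has to be: it suffices that $t>k+1$, where $k$ is the number of Minimizer edges minus the number of Minimizer nodes, and this bound is sharp.
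\end{abstract}

\section{Introduction}\label{sec:intro}
Strategy improvement solves a game on a graph by replacing one edge of a strategy at a time. The simplex algorithm solves a linear program (LP) by replacing one variable of a basis at a time. Each algorithm needs a rule to choose among the available improvements, and bad instances for a rule in one setting have often led to bad instances in the other. This is how superpolynomial lower bounds were found for randomized pivot rules \cite{FHZ11}, for Cunningham's rule \cite{AF17} and for Zadeh's rule \cite{DFH23}. In each of these works, a specially designed game is imitated by a Markov decision process, which is then written as an LP.

Maat \cite{Maat25} replaced this case-by-case translation by a general theorem. To every nondegenerate longest shortest path problem (LSP) he assigns an LP whose feasible bases are the admissible strategies and whose pivots are the improving switches. The theorem has since been used to prove lower bounds for a whole class of pivot rules \cite{DLMM26}.

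The entries of the LP are built from sums of $t^{-w(P)}$ over infinite families of walks $P$, and most of the proof in \cite{Maat25} is spent on these sums. Their convergence is obtained from a generalized ratio test and a count of the ways to insert a cycle into a walk. The basis matrix is inverted by a Neumann series, whose terms are identified by induction. The reduced costs are computed separately, and their signs are found by comparing leading terms as $t\to\infty$.

\paragraph{Contributions.} We prove the full theorem, for the same LP, using two observations. First, nondegeneracy implies that the edges of reduced weight zero form a tree. A walk is determined by its edges outside this tree, and each of them costs a factor of at least $t$. Every walk sum is therefore dominated by a geometric series. This one estimate replaces the ratio test, the cycle insertion argument and the asymptotic comparison. Second, the matrix of walk sums can be multiplied with the whole constraint matrix in one line. On the basic columns the product is the identity, and on the other columns it gives the tableau. This removes the Neumann series, the induction and the separate computation of the reduced costs. Beyond textbook facts about the simplex method, the proof uses no outside results.

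The estimate also gives the best possible bound on $t$ in terms of $k=|\emn|-|\vn|$: the theorem holds for all $t>k+1$. In \cite{Maat25}, convergence is proved for $t$ above a bound that involves the number of cycles and their largest weight, and the sign comparisons are made only for $t$ large enough.

\paragraph{Related work.} The LP and the theorem are due to Maat \cite{Maat25}, whose proof is the only earlier one that we know. We keep several of its steps in shortened form: cutting a walk at its first Maximizer node, excluding ties by following two shortest paths until they meet, and the arguments for the feasible bases and the leaving variable. Encoding weights as exponents to turn a game into an LP goes back to Schewe \cite{Schewe09}, and also underlies the tropical simplex method \cite{ABGJ14}.

Our tools are classical. Reduced weights are those of Edmonds and Karp \cite{EK72} and Johnson \cite{Johnson77}. The description of a walk by its edges outside a shortest path tree is the sidetrack representation used by Eppstein \cite{Eppstein98} to list shortest paths. Each column of the LP has at most one positive entry, so its constraints form a Leontief substitution system, and the counting argument for its bases is standard in that setting \cite{Veinott68}.

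\section{Preliminaries}\label{sec:prelim}
\paragraph{The simplex method} is applied to a program $\min\{c^Tx : Ax=b,\ x\geq 0\}$, where $A$ is a real matrix of full row rank. A \emph{basis} is a set $\B$ of variables whose columns form an invertible square matrix $B$. Its \emph{basic solution} has $x_B=B^{-1}b$ and all other variables zero, and $\B$ is \emph{feasible} if $x_B\geq0$. As in \cite{Maat25}, the tableau $H$ has the \emph{reduced costs} $H_{1,e}=c_e-c_B^TB^{-1}A_e$ in its top row, and the matrix $-B^{-1}A$ below them. Suppose that the objective is bounded from below and that $x_B>0$ for every feasible basis. Then the following facts are standard \cite[Chs.~2 and 3]{BT97}.
\begin{enumerate}
\item[(S1)] The feasible region is a simple polyhedron, and its vertices correspond bijectively to the feasible bases.
\item[(S2)] At a feasible basis, any variable with negative reduced cost can be exchanged for a basic variable so as to give a feasible basis with smaller objective value. This is a \emph{pivot}, and the simplex algorithm pivots for as long as it can.
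\item[(S3)] If all nonbasic variables of a feasible basis have positive reduced cost, then its basic solution is the only optimal solution.
\end{enumerate}

\paragraph{Longest shortest path problems} \cite{BV07} are taken in the form used in \cite{Maat25}. We have a finite directed graph $G=(V,E)$ with weights $w\colon E\to\mathbb{Z}$. The nodes are partitioned into Maximizer nodes $\vm$, Minimizer nodes $\vn$ and a sink $\top$. The sink is the only node without outgoing edges.\footnote{In \cite{Maat25} the sink has a loop of weight $0$. This loop belongs to neither player and is excluded from all cycle conditions and all series, so we delete it.} We write $\emx$ and $\emn$ for the sets of edges leaving $\vm$ and $\vn$. The weight of a walk is the sum of its edge weights. A path is a walk without repeated nodes, and the trivial walk at a node counts as a path of weight $0$.

A Maximizer \emph{strategy} $\sigma$ consists of one edge $(u,\sigma(u))$ for each $u\in\vm$. It is \emph{admissible} if all cycles of $G_\sigma=(V,\sigma\cup\emn)$ have positive weight. Symmetrically, a Minimizer strategy $\tau$ is admissible if all cycles of $(V,\tau\cup\emx)$ have negative weight. The game is an LSP if both players have an admissible strategy.

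\paragraph{Strategy improvement} evaluates an admissible Maximizer strategy $\sigma$ by the minimum weight $\val_\sigma(v)$ of a $v,\top$-path in $G_\sigma$. Such a path exists: if $\tau$ is an admissible Minimizer strategy, then $\sigma\cup\tau$ has no cycle, so following it leads to $\top$. The \emph{reduced weight} of an edge $(u,v)\in E$ is the integer
\[
\bar w(u,v)=w(u,v)+\val_\sigma(v)-\val_\sigma(u).
\]
Summing along an $i,j$-walk $P$ gives
\begin{equation}\label{eq:telescope}
\bar w(P)=w(P)+\val_\sigma(j)-\val_\sigma(i).
\end{equation}
Since $G_\sigma$ has only positive cycles, its shortest paths are also shortest walks. Hence $\bar w\geq0$ on $G_\sigma$, and every node $u\neq\top$ has an outgoing edge in $G_\sigma$ with $\bar w=0$.

An edge $e=(u,v)\in\emx$ is \emph{improving} if $\bar w(e)>0$. Switching to $e$ replaces $(u,\sigma(u))$ by $e$, and we call the resulting strategy $\sigma[e]$. Strategy improvement starts from an admissible strategy and switches to one improving edge at a time, until there is none.

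\section{From trees to tableaus}\label{sec:main}
Throughout this section, the LSP satisfies the following condition from \cite{Maat25}.
\begin{definition}
An LSP is \emph{nondegenerate} if no cycle has weight $0$, and any two different paths with the same start, the same end and no common internal node have different weights.
\end{definition}

We need this condition only for the next lemma.

\begin{lemma}\label{lem:tree}
Let $\sigma$ be admissible. The edges of $G$ with reduced weight $0$ form a spanning tree $T$ that is directed towards $\top$ and contained in $G_\sigma$.
\end{lemma}
\begin{proof}
For each node other than $\top$, choose one outgoing edge in $G_\sigma$ of reduced weight $0$. By \eqref{eq:telescope}, a cycle of chosen edges would have weight $0$. So these edges form a spanning tree $T$ directed towards $\top$.

Suppose that $\bar w(e)=0$ for an edge $e=(u,v)$ of $G$ outside $T$. Let $Q$ be the $u,\top$-path in $T$. Traverse $e$ and then follow $T$, stopping on the first arrival at a node $s$ of $Q$ (possibly $s=v$). If $s=u$, we have traced a cycle of weight $0$. Otherwise we have traced a $u,s$-path that is different from, and internally disjoint from, the $u,s$-part of $Q$. These two paths have reduced weight $0$, so they have equal weight by \eqref{eq:telescope}. Both cases contradict nondegeneracy.
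\end{proof}

From now on we fix a real number $t$ with
\[
t>k+1,\qquad\text{where } k=|\emn|-|\vn|\geq 0 .
\]
For $i,j\in V$ and an admissible strategy $\sigma$, define
\[
\walks^\sigma_{ij}=\sum_{\substack{i,j\text{-walks }P\\ \text{in }G_\sigma}}t^{-w(P)},
\qquad
\minwalks_{ij}=\sum_{\substack{i,j\text{-walks }P\\ \text{in }(V,\emn)}}t^{-w(P)} .
\]

\begin{lemma}\label{lem:geometric}
These series converge, and for every admissible $\sigma$ and every node $v$,
\[
1\leq t^{\val_\sigma(v)}\walks^\sigma_{v\top}<t .
\]
\end{lemma}
\begin{proof}
The graph $G_\sigma$ has $|\vm|+|\emn|$ edges, so exactly $k$ of them lie outside the tree $T$ of Lemma~\ref{lem:tree}. Each of these has reduced weight at least $1$. Since $T$ contains at most one walk from any node to any other, an $i,j$-walk in $G_\sigma$ is determined by the sequence of its edges outside $T$. There are $k^\ell$ sequences of length $\ell$, and a walk with such a sequence has reduced weight at least $\ell$. By \eqref{eq:telescope},
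\[
t^{\val_\sigma(i)-\val_\sigma(j)}\walks^\sigma_{ij}
=\sum_{P}t^{-\bar w(P)}
\leq\sum_{\ell\geq0}\Bigl(\frac kt\Bigr)^{\ell}
=\frac{t}{t-k}<t .
\]
For $j=\top$ we have $\val_\sigma(j)=0$, and the path in $T$ contributes $1$ to the sum. Finally, $\minwalks_{ij}\leq\walks^\sigma_{ij}$ for any admissible $\sigma$, and such a $\sigma$ exists.
\end{proof}

We can now state the LP of \cite{Maat25}. It has a variable $x_e$ for each $e\in\emx$, one more variable $z$, and one equation for each node of $U=\vm\cup\{\top\}$. For an arbitrary vector $b\in\mathbb{R}^U$ with positive entries, it reads
\begin{equation}\label{eq:LP}
\min\; z\qquad\text{s.t.}\qquad A\begin{bmatrix}x\\ z\end{bmatrix}=b,\qquad x\geq0,\quad z\geq0 .
\end{equation}
With $\delta$ the Kronecker delta, the entries of $A$ in row $i\in U$ are
\[
A_{ie}=\delta_{ui}-t^{-w(e)}\minwalks_{vi}\quad\text{for }e=(u,v)\in\emx,
\qquad A_{iz}=\delta_{\top i}.
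\]
For a Maximizer strategy $\sigma$, let $\B_\sigma=\{x_e: e\in\sigma\}\cup\{z\}$. We index the corresponding columns by $U$: the column of $x_e$ by the tail of $e$, and the column of $z$ by $\top$.

\paragraph{The correspondence.} The following is the main theorem of \cite[Sec.~3]{Maat25}, with the explicit condition $t>k+1$ in place of the assumption that $t$ is large enough.

\begin{theorem}\label{thm:main}
For a nondegenerate LSP, any $t>k+1$ and any $b>0$, the LP \eqref{eq:LP} has the following properties.
\begin{enumerate}
\item If $\sigma$ is admissible, then $\B_\sigma$ is a basis, and its matrix $B$ satisfies $B^{-1}_{ji}=\walks^\sigma_{ij}$ for all $i,j\in U$.
\item The feasible region is a simple polyhedron, and the feasible bases are exactly the sets $\B_\sigma$ with $\sigma$ admissible.
\item At a feasible basis $\B_\sigma$, an edge $e\in\emx$ has $H_{1,e}<0$ if and only if it is improving for $\sigma$. The LP has exactly one optimal solution, which is a vertex.
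\end{enumerate}
Moreover, the map $\sigma\mapsto\B_\sigma$ turns the runs of strategy improvement bijectively into the runs of the simplex algorithm.
\end{theorem}

\begin{proof}
\emph{Item 1.} Define a $U\times U$ matrix $R$ by $R_{ji}=\walks^\sigma_{ij}$. A walk in $G_\sigma$ that ends in $U$ splits uniquely into a walk along Minimizer edges, ending at its first node in $U$, and a remainder. So $\walks^\sigma_{vj}=\sum_{i\in U}\minwalks_{vi}\walks^\sigma_{ij}$ for $v\in V$ and $j\in U$. For every $e=(u,v)\in\emx$ this gives
\begin{equation}\label{eq:key}
(RA)_{je}=\sum_{i\in U}\bigl(\delta_{ui}-t^{-w(e)}\minwalks_{vi}\bigr)\walks^\sigma_{ij}
=\walks^\sigma_{uj}-t^{-w(e)}\walks^\sigma_{vj}.
\end{equation}
If $e\in\sigma$, then every nontrivial walk from $u$ in $G_\sigma$ begins with $e$, so the right side equals $\delta_{uj}$. Also $(RA)_{jz}=\walks^\sigma_{\top j}=\delta_{\top j}$. Thus $RB=I$. In particular, $A$ has full row rank.

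\emph{Item 2.} If $\sigma$ is admissible, then $B^{-1}b=Rb\geq0$, so $\B_\sigma$ is feasible. Conversely, take a feasible basis and its basic solution. In row $i\in\vm$, only the edges leaving $i$ can have a positive coefficient, and in row $\top$ only $z$ can. As $b>0$, each of these $|U|$ disjoint groups contains a positive variable. A basis has only $|U|$ elements, so it equals $\B_\sigma$ for some strategy $\sigma$, and all its variables are positive. Since the objective $z$ is nonnegative, (S1)--(S3) apply, and the polyhedron is simple.

To see that $\sigma$ is admissible, write $y_u=x_{(u,\sigma(u))}>0$. Row $i\in\vm$ says
\[
y_i=b_i+\sum_{u\in\vm}t^{-w(u,\sigma(u))}\minwalks_{\sigma(u)i}\,y_u .
\]
So $y_i>t^{-w(P)}y_u$ whenever $P$ is a nontrivial walk in $G_\sigma$ from $u\in\vm$ to $i\in\vm$ with all internal nodes in $\vn$. A cycle $C$ of $G_\sigma$ through a node $u\in\vm$ is a concatenation of such walks. Hence $y_u>t^{-w(C)}y_u$, that is, $w(C)>0$. A cycle that avoids $\vm$ lies in $G_{\sigma'}$ for every strategy $\sigma'$, including an admissible one, so it is positive too.

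\emph{Item 3.} The objective is $z$, so $H_{1,e}=-(B^{-1}A)_{\top e}$. Put $\alpha_v=t^{\val_\sigma(v)}\walks^\sigma_{v\top}$, which lies in $[1,t)$ by Lemma~\ref{lem:geometric}. For $e=(u,v)$, equation \eqref{eq:key} with $j=\top$ becomes
\[
t^{\val_\sigma(u)}H_{1,e}=t^{-\bar w(e)}\alpha_v-\alpha_u .
\]
The right side is negative if $\bar w(e)\geq1$ and positive if $\bar w(e)\leq-1$. By Lemma~\ref{lem:tree}, the remaining case $\bar w(e)=0$ occurs only for $e\in\sigma$, where $H_{1,e}=0$. So $H_{1,e}<0$ exactly when $e$ is improving, and no nonbasic variable has reduced cost $0$.

Now take a feasible basis with the smallest objective value. By (S2) it has no negative reduced cost, so all its nonbasic reduced costs are positive. By (S3) its vertex is the only optimal solution.

\emph{Conclusion.} By item 2, the possible starting points of the two algorithms correspond. By item 3, the variables that may enter $\B_\sigma$ are those of the improving edges, so one algorithm stops exactly when the other does. A pivot on $e=(u,v)$ gives a feasible basis, which by item 2 contains only one edge leaving $u$. Therefore $x_{(u,\sigma(u))}$ leaves, the new basis is $\B_{\sigma[e]}$, and $\sigma[e]$ is admissible. The runs thus agree step by step.
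\end{proof}

The interpretation of the other tableau entries, a second theorem in \cite[Sec.~3]{Maat25}, requires no further computation.

\begin{corollary}
Let $\sigma$ be admissible. In the basic solution of $\B_\sigma$, the basic variable indexed by $j\in U$ has value $\sum_{i\in U}b_i\walks^\sigma_{ij}$. For $e=(u,v)\in\emx$, its row of the tableau has the entry $H_{j,e}=t^{-w(e)}\walks^\sigma_{vj}-\walks^\sigma_{uj}$.
\end{corollary}
\begin{proof}
These are the entries of $Rb$ and, by \eqref{eq:key}, of $-RA$.
\end{proof}

\subsection{Choosing the base}
The condition $t>k+1$ cannot be weakened for any $k\geq1$. Take one Maximizer node $u$ and Minimizer nodes $v,a_1,\dots,a_k$. Let the edges $(u,v)$ and $(v,a_i)$ have weight $1$, and let $(u,\top)$, $(v,\top)$ and $(a_i,v)$ have weight $0$. Then $|\emn|-|\vn|=k$. All cycles have weight $1$, so every Maximizer strategy is admissible. The Minimizer strategy that uses $(v,\top)$ leaves no cycle, so it is admissible as well. The only two different paths with common ends are the $u,\top$-paths of weights $0$ and $1$. Hence this is a nondegenerate LSP.

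Here $\minwalks_{v\top}=\sum_{\ell\geq0}(k/t)^\ell$, which diverges for $0<t\leq k$. For $t>k$, the equations of the LP are
\[
x_{(u,\top)}+x_{(u,v)}=b_u,\qquad z=b_\top+x_{(u,\top)}+\frac{x_{(u,v)}}{t-k}.
\]
For the strategy $\sigma(u)=\top$, the edge $(u,v)$ is improving. Its reduced cost is $\frac1{t-k}-1$, which is negative only if $t>k+1$.

\section{Discussion and future work}\label{sec:discussion}
The walk sums do more than approximate the valuation. By Lemma~\ref{lem:geometric},
\[
\val_\sigma(v)=-\bigl\lfloor\log_t\walks^\sigma_{v\top}\bigr\rfloor
\]
already for $t=k+2$, whatever the weights are. The proof also does not rely on the correctness of strategy improvement. That switches preserve admissibility, and that all runs end in the same strategy, are consequences of Theorem~\ref{thm:main}.

As observed in \cite{Maat25}, items 1 and 2 remain true for degenerate LSPs when $t$ is large. Our argument covers this case too, since those items use only that $t>1$ and that the series converge. The edges of reduced weight $0$ in $G_\sigma$ still form an acyclic graph, with at most $D$ walks between any two nodes, say. At most $D(D|E|)^\ell$ walks from $i$ to $j$ use exactly $\ell$ other edges, so the series converge for $t>D|E|$.

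The smaller base does not make the LP polynomial in size, because the weights still appear as exponents. It would be interesting to know for which games the same pivots can be realized by an LP with coefficients of polynomial bit length.

\begin{thebibliography}{99}
\bibitem{ABGJ14} X. Allamigeon, P. Benchimol, S. Gaubert and M. Joswig. Combinatorial simplex algorithms can solve mean payoff games. \emph{SIAM Journal on Optimization} 24 (2014), 2096--2117.
\bibitem{AF17} D. Avis and O. Friedmann. An exponential lower bound for Cunningham's rule. \emph{Mathematical Programming} 161 (2017), 271--305.
\bibitem{BT97} D. Bertsimas and J. N. Tsitsiklis. \emph{Introduction to Linear Optimization}. Athena Scientific, 1997.
\bibitem{BV07} H. Bj\"orklund and S. Vorobyov. A combinatorial strongly subexponential strategy improvement algorithm for mean payoff games. \emph{Discrete Applied Mathematics} 155 (2007), 210--229.
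\bibitem{DFH23} Y. Disser, O. Friedmann and A. V. Hopp. An exponential lower bound for Zadeh's pivot rule. \emph{Mathematical Programming} 199 (2023), 865--936.
\bibitem{DLMM26} Y. Disser, G. Loho, M. Maat and N. Mosis. Lower bounds for ranking-based pivot rules. In \emph{STACS 2026}, LIPIcs 364, article 31. arXiv:2512.16684.
\bibitem{EK72} J. Edmonds and R. M. Karp. Theoretical improvements in algorithmic efficiency for network flow problems. \emph{Journal of the ACM} 19 (1972), 248--264.
\bibitem{Eppstein98} D. Eppstein. Finding the $k$ shortest paths. \emph{SIAM Journal on Computing} 28 (1998), 652--673.
\bibitem{FHZ11} O. Friedmann, T. D. Hansen and U. Zwick. Subexponential lower bounds for randomized pivoting rules for the simplex algorithm. In \emph{STOC 2011}, 283--292.
\bibitem{Johnson77} D. B. Johnson. Efficient algorithms for shortest paths in sparse networks. \emph{Journal of the ACM} 24 (1977), 1--13.
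\bibitem{Maat25} M. Maat. Connecting strategy improvement, the simplex algorithm and lopsidedness. arXiv:2509.16075, 2025.
\bibitem{Schewe09} S. Schewe. From parity and payoff games to linear programming. In \emph{MFCS 2009}, LNCS 5734, 675--686.
\bibitem{Veinott68} A. F. Veinott, Jr. Extreme points of Leontief substitution systems. \emph{Linear Algebra and its Applications} 1 (1968), 181--194.
\end{thebibliography}

\end{document}
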